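\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bw}{\bar w}

\begin{document}

\title{The order of geodesic length in 2$D$ critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In critical first-passage percolation on $\ZZ^2$, each edge has weight zero with probability $1/2$. Damron and Tang proved that the shortest geodesic from $0$ to $x$ has at least $|x|^\alpha$ edges, for an unspecified $\alpha>1$. We find the order of this length for every critical weight distribution. It is comparable to $\rho(|x|)$, where $\rho(n)$ is the expected length of the shortest crossing of a box of radius $n$ in critical Bernoulli percolation. We also find the lower tail: for $k\le n=|x|$, lengths of order $(n/k)\rho(k)$ have probability $e^{-\Theta(n/k)}$. No constant depends on the weight distribution. Assuming the recently announced convergence of the square-lattice percolation loops, we deduce that the length is $|x|^{\beta+o(1)}$ for a universal exponent $\beta$.
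\end{abstract}

\section{Introduction}

\subsection{Main result}

Give the edges of $\ZZ^2$ i.i.d.\ nonnegative weights $t_e$ with distribution function $F$. The passage time of a path is the sum of its weights, and a \emph{geodesic} from $x$ to $y$ is a self-avoiding path between these points with the least passage time. This is first-passage percolation (FPP), due to Hammersley and Welsh \cite{HW}. Geodesics exist almost surely \cite{WR}. Let $N_{x,y}$ be the least number of edges in a geodesic from $x$ to $y$, and call a geodesic with this many edges \emph{shortest}. We write $|x|=\|x\|_\infty$ and $B(n)=[-n,n]^2$, and we let $N(n)$ be the least number of edges in a geodesic from $0$ to the set $\partial B(n)$.

When $F(0)\ne1/2$, the length $N_{0,x}$ grows linearly in $|x|$ \cite{ADH,Zhang}. Our subject is the remaining, critical, case:
\begin{equation}\label{eq:crit}
F(0^-)=0,\qquad F(0)=1/2.
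\end{equation}
Here the zero-weight edges form a critical percolation configuration. Answering a question of Kesten \cite{aspects}, Damron and Tang \cite{DT} showed that for some $\alpha>1$ and $c>0$,
\begin{equation}\label{eq:DT}
\PP(N_{0,x}\le |x|^\alpha)\le (1/c)\exp(-|x|^c)\quad\text{for all }x\neq0.
\end{equation}
In the other direction, Bates, Harper, Shen and Sorensen \cite{BHSS} proved that $N(n)\le n^{2+\epsilon}\pi_3(n)$ with high probability, where $\pi_3$ is the polychromatic three-arm probability. They assume one of two regularity conditions on $F$ near $0$. For Bernoulli weights they obtain $\EE N(n)\le Cn^2\pi_3(n)$.

There is a parallel problem in Bernoulli percolation. Let $S_n$ be the least number of edges in a left-right crossing of $B(n)$ by zero-weight edges, and put
\[
\rho(n)=\EE[S_n\mid S_n<\infty].
\]
This sequence does not depend on $F$. By Aizenman--Burchard \cite{AB} and Damron--Hanson--Sosoe \cite{DHS}, there is $\delta>0$ with
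\begin{equation}\label{eq:rhoknown}
cn^{1+\delta}\le\rho(n)\le Cn^{2-\delta}\pi_3(n).
\end{equation}
On the triangular lattice, \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY}, building on \cite{AMY}, recently proved that the analogue of $\rho(n)$ is $n^{\beta+o(1)}$ for some $\beta$. Simulations give $\beta\approx1.13$. A geodesic is not free to follow the shortest zero-weight route, since it must pass through the positive edges that the weights select. This leaves the following problem.

\begin{question}
What is the order of $N_{0,x}$ in the critical case, and does it depend on $F$?
\end{question}

We show that the order is $\rho(|x|)$ for every $F$, and we replace \eqref{eq:DT} by matching bounds.

\begin{thm}\label{thm:main}
There are constants $c,C>0$ such that for every $F$ satisfying \eqref{eq:crit}, every $x\ne0$, and all $1\le k\le n:=|x|$ and $\lambda\ge1$,
\begin{align}
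\PP\Big(N_{0,x}\le c\,\frac nk\,\rho(k)\Big)&\le Ce^{-cn/k},\label{eq:m1}\\
\PP\Big(N_{0,x}\le C\,\frac nk\,\rho(k)\Big)&\ge e^{-Cn/k},\label{eq:m2}\\
\PP\big(N_{0,x}\ge\lambda\rho(n)\big)&\le C\lambda^{-c}.\label{eq:m3}
\end{align}
Moreover, for each $q\ge1$ there is $C_q$, not depending on $F$, such that
\begin{equation}\label{eq:m4}
c\rho(n)\le\big(\EE N(n)^q\big)^{1/q}\le C_q\rho(n)\quad\text{for all }n\ge1.
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
Assume \eqref{eq:crit}.
\begin{enumerate}
\item Both $N_{0,x}/\rho(|x|)$ and its reciprocal are tight, uniformly in $x$ and $F$.
\item Almost surely, $N_{0,x}=\rho(|x|)\,|x|^{o(1)}$ as $|x|\to\infty$.
\item Let $\beta_-=\liminf_n\log\rho(n)/\log n$. Then \eqref{eq:DT} holds, with some $c>0$, for every $\alpha<\beta_-$, and it fails for every $\alpha>\beta_-$.
\end{enumerate}
\end{cor}

By \eqref{eq:rhoknown} and \eqref{eq:m4}, $\EE N(n)\le Cn^{2-\delta}\pi_3(n)$ for every critical $F$. This removes the hypotheses on $F$ in \cite{BHSS} and improves the bound there by a power of $n$.

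To turn $\rho(n)$ into a power of $n$, we need some scale invariance. Say that two collections of loops are $\eta$-close if every loop of spherical diameter greater than $\eta$ in either one is matched to a loop in the other that is, after reparametrization, within uniform spherical distance $\eta$ of it. Consider the following statement.

\medskip
\noindent{\bf (L)} \emph{The collection of all interface loops of critical bond percolation on $\ZZ^2$, scaled by $1/n$, converges in law in this topology as $n\to\infty$.}
\medskip

\noindent This is the case $q=1$ of part (ii) of the main theorem of the recent preprint \cite{OAI}, where the limit is $\mathrm{CLE}_6$. We have not checked that proof, so we keep (L) as a hypothesis. It is used only in the next result.

\begin{thm}\label{thm:exp}
Assume {\rm(L)}. Then $\beta=\lim_n\log\rho(n)/\log n$ exists, and $\beta>1$. For every $F$ satisfying \eqref{eq:crit}, almost surely $N_{0,x}=|x|^{\beta+o(1)}$. For $1<\alpha<\beta$,
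\[
\PP(N_{0,x}\le|x|^\alpha)=\exp\Big(-|x|^{\frac{\beta-\alpha}{\beta-1}+o(1)}\Big)\quad\text{as }|x|\to\infty.
\]
\end{thm}

We close with some remarks. We do not determine the value of $\beta$. The proof of Theorem~\ref{thm:main} needs estimates on the chemical distance, which we collect in Theorem~\ref{thm:chem}. On the triangular lattice, tightness and comparability of quantiles for this distance are proved in \cite{DMMY}. The authors note that their tightness argument uses only arm exponents that are also known on $\ZZ^2$, and that their scaling limit would extend to any lattice on which convergence to $\mathrm{CLE}_6$ is known. We give separate proofs on $\ZZ^2$. They use no SLE, and they yield the exponential lower tail that we need.

\subsection{Notation and tools from percolation}\label{sec:tools}

Let $(\omega_e)$ be i.i.d.\ uniform on $(0,1)$, and set $t_e=F^{-1}(\omega_e)$, where $F^{-1}(u)=\inf\{t:F(t)\ge u\}$. An edge is \emph{$p$-open} if $\omega_e\le p$, and \emph{open} if it is $1/2$-open. By \eqref{eq:crit}, $t_e=0$ exactly when $e$ is open. A \emph{dual path} is a path in the dual lattice that crosses no open edge. The chemical distance $d_U(u,v)$ is the least number of edges in an open path from $u$ to $v$ in $U$, and $d=d_{\ZZ^2}$.

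All other distances and diameters refer to $|\cdot|$. We put $B(z,n)=z+B(n)$, and $B(e,n)$ is the box centered at the lower-left endpoint of $e$. A number is \emph{dyadic} if it equals $2^j$ for an integer $j\ge0$. We write $\|X\|_q=(\EE|X|^q)^{1/q}$. Constants $c,C$ may change from line to line and never depend on $F$. We use the following standard facts.

\begin{itemize}
\item \emph{Crossings} (RSW, FKG and BK; see \cite{Grimmett}). The probability that $B(R)\setminus B(r)$ is crossed by an open path is at most $C(r/R)^c$. So is the probability that it contains no open circuit around $0$. A rectangle of aspect ratio $t$ is crossed the long way with probability at most $Ce^{-ct}$. For fixed $\eta>0$, the maximal number of edge-disjoint open paths of diameter at least $\eta n$ in $B(n)$ is tight in $n$.

\item \emph{Gluing} (generalized FKG \cite{Kesten,Nolin}). Let $E^+,\tilde E^+$ be increasing and $E^-,\tilde E^-$ decreasing events. Suppose that $\tilde E^+$ and $\tilde E^-$ depend on disjoint edge sets $\mathcal E^+$ and $\mathcal E^-$, that $E^+$ does not depend on $\mathcal E^-$, and that $E^-$ does not depend on $\mathcal E^+$. Then
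\[
\PP(E^+\cap E^-\cap\tilde E^+\cap\tilde E^-)\ge\PP(E^+\cap E^-)\PP(\tilde E^+)\PP(\tilde E^-).
\]
We say that we \emph{glue} paths to $E^+\cap E^-$ when $\tilde E^\pm$ ask for boundedly many open or dual crossings of rectangles of bounded aspect ratio. By RSW this costs a constant factor.

\item \emph{Arms} \cite{Kesten,KSZ,Nolin,Reimer}. Let $A(r,R)$ be the event that two distinct open clusters of the annulus $B(R)\setminus B(r)$ cross it. Equivalently, the annulus has four arms of alternating types. Let $A(e,R)$ be the event that, in $B(e,R)$ with $e$ removed, the endpoints of $e$ are connected to $\partial B(e,R)$ but not to each other. Denote the probabilities by $\pi(r,R)$ and $\pi(R)$, with $\pi(r,R)=1$ for $r\ge R$. They change by bounded factors when the radii do, and for $r\le s\le R$,
\begin{equation}\label{eq:QM}
\pi(r,s)\pi(s,R)\asymp\pi(r,R),\quad\pi(r)\pi(r,R)\asymp\pi(R),\quad\pi(r,R)\ge c(r/R)^{2-c}.
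\end{equation}
Six arms in the cyclic order open, open, dual, open, open, dual have probability at most $C(r/R)^{2+c}$. Three alternating arms in a half-plane have probability at most $C(r/R)^2$.

\item \emph{Separation} \cite{Kesten,Nolin}. Four arms are \emph{docked} in a subannulus if, inside it, the open arms stay in the left and right halves of $\{|x_2|\le|x_1|/2\}$ and the dual arms stay in the upper and lower halves of $\{|x_1|\le|x_2|/2\}$. For $r$ large and $R\ge16r$, with probability at least $c\pi(r,R)$ there are four arms across $B(R)\setminus B(r)$ that are docked in both $B(2r)\setminus B(r)$ and $B(R)\setminus B(R/2)$. This event has the form $E^+\cap E^-$, and paths can be glued to each arm at its docks.

\item \emph{Near-critical estimates.} Let $p_L\in(1/2,1)$ be the parameter with correlation length of order $L$, as in \cite[Section 1.2]{DT}. Then \cite{Kesten,Nolin}
\begin{equation}\label{eq:window}
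(p_L-1/2)L^2\pi(L)\le C.
\end{equation}
For fixed $a<b$ and all $k\ge L$,
\begin{equation}\label{eq:circ}
\PP\big(\text{no $p_L$-open circuit around $0$ in }B(bk)\setminus B(ak)\big)\le Ce^{-ck/L}.
\end{equation}
As in \cite{GPS}, let $A^p(\cdot,R)$ be the event that $A(\cdot,R)$ occurs in some configuration lying between the set of open edges and the set of $p$-open edges. By \cite[Lemma 6.3]{DSV}, quasi-multiplicativity (see \cite[Section 1.2]{DT}) and self-duality, for $p\in\{p_L,1-p_L\}$ and $R\le L$,
\begin{equation}\label{eq:mixed}
\PP(A^p(r,R))\le C\pi(r,R),\qquad\PP(A^p(e,R))\le C\pi(R).
\end{equation}
\end{itemize}

We also use the block argument of Pisztora \cite{P} and Damron--Tang \cite{DT}, in the following form.

\begin{lem}\label{lem:peierls}
There is $\epsilon_0>0$ with the following property. Suppose that each $z\in k\ZZ^2$ is bad with probability at most $\epsilon_0$, and good otherwise, according to the variables $\omega_e$ in $B(z,8k)$. Let $n\ge k$. Outside an event of probability $Ce^{-cn/k}$, every path that starts in $B(n)$ and has diameter at least $n$ meets $B(z,k/2)$ for at least $cn/k$ good sites $z$ whose boxes $B(z,8k)$ are disjoint.
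\end{lem}
\begin{proof}
The sites whose boxes $B(z,k/2)$ meet the path contain a $*$-connected set of $j=\lfloor n/k\rfloor$ sites that meets $B(2n)$. There are at most $Cj^2C^j$ such sets. In each, fix $\lceil cj\rceil$ sites with disjoint boxes $B(z,8k)$. At least half of these are bad with probability at most $2^j\epsilon_0^{cj/2}$. Take $\epsilon_0$ small.
\end{proof}

\subsection{Sketch of proof and outline of paper}

Section~\ref{sec:chem} concerns Bernoulli percolation only. We introduce a subadditive quantity $W(n)$ that dominates chemical distances at scale $n$. Rosenthal's inequality bounds all its moments by a regularized mean $\bw(n)$. The main task is the converse, that \emph{every} macroscopic open path has length at least of order $\bw(n)$. At suitable scales, one long chemical distance produces a ``slow'' rectangle, which is crossed but has no short crossing. We then show that slow rectangles of positive probability destroy short crossings at larger scales, in the spirit of Aizenman--Grimmett \cite{AG}. Indeed, a short crossing must use one of a bounded number of near-critical pivotal edges, and a typical pivotal edge has slow rectangles on its arms.

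Section~\ref{sec:block} passes to FPP. A box is surrounded by a $p$-open circuit with few positive edges, for a near-critical $p$. A geodesic can therefore afford only a few edges of weight at least $F^{-1}(p)$ in the box. This comparison involves a single value of $F^{-1}$, which cancels, and so no regularity of $F$ is needed. Away from these few edges, each positive edge of the geodesic is a near-critical pivotal edge, as in \cite{DLW,DT,BHSS}. Between its positive edges, a shortest geodesic follows shortest open paths.

Section~\ref{sec:proof} assembles the blocks, and Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}.

\section{Chemical distance estimate}\label{sec:chem}

Let $m$ be dyadic. Call an open cluster of the box $B(z,m)$ \emph{large} if its diameter is at least $m/2$, and set
\[
W(z,m)=\sum_{\mathcal C\text{ large}}\ \max_{u,v\in\mathcal C}d_{B(z,2m)}(u,v),\qquad W(m)=W(0,m).
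\]
Let $D_m(n)$ be the maximum of $W(z,m')$ over dyadic $m'\le m$ and $z\in m'\ZZ^2\cap B(n)$. An open path in $B(n)$ with diameter in $(m'/2,m']$ lies in a large cluster of one of these boxes $B(z,m')$. Hence
\begin{equation}\label{eq:D}
d_{B(n+2m)}(u,v)\le D_m(n)\quad\text{if an open path in $B(n)$ of diameter $\le m$ joins $u$ to $v$.}
\end{equation}
For dyadic $n$, put $D(n)=D_{2n}(n)$, so that $W(n)\le D(n)$. Let $D(z,n)$ be its translate by $z$. The goal of this section is the following.

\begin{thm}\label{thm:chem}
For $1\le k\le n$ and $q\ge1$:
\begin{enumerate}
\item[(a)] $c(n/k)\rho(k)\le\rho(n)\le C(n/k)^2\rho(k)$;
\item[(b)] $\|D(n)\|_q\le C_q\rho(n)$ for dyadic $n$;
\item[(c)] with probability at least $1-Ce^{-cn/k}$, every open path that starts in $B(n)$ and has diameter at least $n$ has more than $c(n/k)\rho(k)$ edges.
\end{enumerate}
\end{thm}

We bound moments in Section~\ref{sec:mom}, construct slow rectangles in Section~\ref{sec:slow}, and show in Section~\ref{sec:blocking} that they rule out short crossings. Until Section~\ref{sec:chemproof}, the scales $m,n,r,R,s$ are dyadic.

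\subsection{A bound for cluster diameters}\label{sec:mom}

Let $w(m)=\EE W(m)$ and
\[
\bw(n)=\max_{m\le n}\,(n/m)^{1/2}w(m).
\]
Call $n$ a \emph{record} if $\bw(n)=w(n)$. Any $m$ attaining the maximum above is a record.

\begin{prop}\label{prop:mom}
For $m\le n$ we have $(n/m)^{1/2}\bw(m)\le\bw(n)\le4(n/m)^2\bw(m)$. For $q\ge8$ and $m\le2n$,
\[
\|W(n)\|_q\le C_q\bw(n),\qquad\|D_m(n)\|_q\le C_q(m/n)^{1/4}\bw(n).
\]
\end{prop}
\begin{proof}
Let $n=Km$, and consider the $(2K-1)^2$ boxes $B(z,m)\subset B(n)$ with $z\in m\ZZ^2$. Each edge of a large cluster $\mathcal C$ of $B(n)$ lies in a connected subset of $\mathcal C$ with diameter in $[m/2,m]$. It therefore lies in a large cluster of one of the small boxes. So $\mathcal C$ is a connected union of such clusters, and each of these belongs to only one $\mathcal C$. Since $B(z,2m)\subset B(2n)$,
\[
W(n)\le\sum_zW(z,m).
\]
This gives $w(n)\le4K^2w(m)$, and the bounds on $\bw$ follow.

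The sum splits into 25 sums of independent terms. Rosenthal's inequality \cite{Rosenthal} states that $\|\sum X_i\|_q\le C_q(\sum\EE X_i+(\sum\EE X_i^q)^{1/q})$ for independent $X_i\ge0$. Thus
\[
\|W(Km)\|_q\le C_q\big(K^2w(m)+K^{2/q}\|W(m)\|_q\big).
\]
With $a(m)=\|W(m)\|_q/\bw(m)$, we get $a(Km)\le C_qK^{3/2}+C_qK^{-1/4}a(m)$. Choosing $K$ with $C_qK^{-1/4}\le1/2$ shows that $a$ is bounded. Finally, bounding a maximum of $q$-th powers by their sum,
\[
\|D_m(n)\|_q\le C_q\sum_{m'\le m}(n/m')^{2/q}\bw(m')\le C_q(m/n)^{1/4}\bw(n).\qedhere
\]
\end{proof}

\subsection{Slow rectangles}\label{sec:slow}

\begin{defi}
Let $G^+_m$ be the event that $[-8m,8m]\times[-2m,2m]$ has an open left-right crossing. Let $G^-_{m,\ell}$ be the event that every open left-right crossing of $B(4m)$ has more than $\ell$ edges. The scale $m$ is \emph{$(\delta,\ell)$-slow} if $\PP(G^+_m\cap G^-_{m,\ell})\ge\delta$.
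\end{defi}

\begin{prop}\label{prop:slow}
There is $\delta>0$ such that every large record $n$ is $(\delta,\delta\bw(n))$-slow.
\end{prop}
\begin{proof}
Write $\bw=\bw(n)$ and $d'=d_{B(2n)}$. We use Proposition~\ref{prop:mom}, the Paley--Zygmund inequality, and tightness of the number of large clusters. They give $c_0>0$ such that, with probability at least $2c_0$, some self-avoiding open path $\gamma$ in $B(n)$ has endpoints at $d'$-distance at least $c_0\bw$.

\emph{Step 1: choice of scales.} The \emph{width} of a path is the length of its projection on the first axis. A vertex $v$ has \emph{two arms of size $t$} if it lies on a self-avoiding open path that reaches distance $t$ from $v$ on both sides of $v$. We choose, in order, $h_1,h_2,J,h_3,r,h$. The number $J$ and the ratios of the others to $n$ do not depend on $n$. Each of the dyadic numbers $n,h_1,h_2,h_3,r,h$ is at least 100 times the next. We require that each of the following fail with probability at most $c_0/5$.
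\begin{enumerate}
\item Open paths in $B(3n/2)$ of diameter at most $h_1$ have endpoints at $d'$-distance at most $c_0\bw/8$.
\item Open paths in $B(n)$ of width less than $h_2$ have diameter at most $h_1$.
\item There are at most $J$ edge-disjoint open paths of diameter at least $h_2$ in $B(n)$.
\item With $\ell=c_0\bw/(12J)$, open paths in $B(3n/2)$ of diameter at most $h_3$ have endpoints at $d'$-distance at most $\ell$.
\item For $(t,t')=(h_3,10r)$ and $(t,t')=(r,11h)$, the following holds. If two vertices of $B(5n/4)$ are within distance $t'$ and each has two arms of size $t$, then an open path of diameter at most $t$ joins them.
\end{enumerate}
Items 1 and 4 come from \eqref{eq:D} and Proposition~\ref{prop:mom}. Items 2 and 3 come from the crossing estimates. If item 5 fails for $v,v'$, then a dual path separates them in $B(v,t/2)$, and there are six arms from distance $t'$ to $t/2$. The probability that this happens somewhere is at most $C(n/t')^2(t'/t)^{2+c}$, which is small when $t'$ is small. So with probability at least $c_0$, the path $\gamma$ exists and all five items hold. We work on this event in Steps 2 and 3.

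\emph{Step 2: a long piece with accessible ends.} Remove from each end of $\gamma$ the shortest piece of diameter $h_1$. By item 1, the endpoints of the remaining path are at $d'$-distance at least $3c_0\bw/4$. All its vertices have two arms of size $h_1/2$.

Cut this path at a leftmost vertex. In each half, cut at a rightmost vertex, then at a leftmost vertex of what remains, and so on. Stop when the remainder has width less than $h_2$. By items 1 and 2, the two remainders account for $d'$-distance at most $c_0\bw/4$. The other pieces have width at least $h_2$, so there are at most $J$ of them. Hence one piece $\sigma$ runs between a leftmost vertex $a$ and a rightmost vertex $b$ of $\sigma$, has width at least $h_2$, and satisfies
\begin{equation}\label{eq:ab}
d'(a,b)\ge c_0\bw/(2J)=6\ell.
\end{equation}

\emph{Step 3: no short path near $\sigma$.} Let $\mathcal T$ be the union of the squares of the grid $h\ZZ^2$ that meet $\sigma$, and let $\mathcal T^+$ be its $10h$-neighborhood. Let $a_0,b_0$ be grid points nearest to $a,b$. Put $U_a=B(a_0,2r)$ and $U_b=B(b_0,2r)$. Consider the events
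\begin{align*}
E^+&=\{\text{an open path in $\mathcal T$ joins $B(a_0,h)$ to $B(b_0,h)$}\},\\
E^-&=\{\text{every open path in $\mathcal T^+$ from $U_a$ to $U_b$ has more than $\ell$ edges}\}.
\end{align*}
The path $\sigma$ realizes $E^+$. Suppose that $E^-$ fails because of a self-avoiding path $\sigma'$. Take $a'\in\sigma'\cap\partial B(a_0,4r)$. This vertex has two arms of size $r$, and it is within $11h$ of some $a''\in\sigma$. Also $|a''-a|\le10r$. Items 4 and 5 give $d'(a',a'')\le\ell$ and $d'(a'',a)\le\ell$. The same argument near $b$ yields $d'(a,b)\le5\ell$, contrary to \eqref{eq:ab}. So $E^-$ holds.

The number of possible triples $(\mathcal T,a_0,b_0)$ is bounded in $n$. We may thus fix a deterministic triple, arising as above, for which $\PP(E^+\cap E^-)\ge c$.

\emph{Step 4: gluing.} Let $Q_a$ be the rectangle obtained by extending $B(a_0,r)$ leftward to the line $x_1=-8n$. Let $Q_b$ extend $B(b_0,r)$ rightward to $x_1=8n$. Since $a$ is leftmost, the $5h$-neighborhood of $Q_a$ meets $\mathcal T^+$ only inside $U_a$, and similarly for $b$. The event $E^-$ depends only on the edges of $\mathcal T^+$ that are not in $U_a$ or $U_b$. We may therefore glue on the following paths:
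\begin{itemize}
\item in $Q_a$, an open circuit around $B(a_0,h)$ connected to the left side of $Q_a$, and the analogous paths in $Q_b$;
\item a dual circuit around $B(z,h)$ in $B(z,3h)$, for every $z\in h\ZZ^2\cap B(5n)$ such that $B(z,4h)$ misses $\mathcal T\cup Q_a\cup Q_b$.
\end{itemize}
The open paths and $E^+$ give $G^+_n$. The dual circuits confine any open left-right crossing of $B(4n)$ to the $5h$-neighborhood of $\mathcal T\cup Q_a\cup Q_b$. Consider the part of such a crossing from its last visit to the $5h$-neighborhood of $Q_a$ to its next visit to that of $Q_b$. It runs from $U_a$ to $U_b$ in $\mathcal T^+$. So $G^-_{n,\ell}$ holds as well.
\end{proof}

Slowness passes to all larger scales, with a loss that does not depend on the ratio of the scales.

\begin{lem}\label{lem:up}
If $m$ is large and $(\delta,\ell)$-slow, then every $n\ge2^{10}m$ is $(c\delta^2,\ell)$-slow.
\end{lem}
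\begin{proof}
For $z\in2^8m\ZZ^2\cap B(n/4)$, define an event $E_z$ as follows, in coordinates centered at $z$. We ask for $G^+_m\cap G^-_{m,\ell}$, and for four arms from radius $16m$ to $n/2$, docked at both ends. We glue the open arms to the crossing in $G^+_m$, using the two ends of its rectangle that protrude from $B(4m)$. We glue on dual left-right crossings of $[-4m,4m]\times[3m,4m]$ and of its reflection in the first axis, and we join them to the upper and lower dual arms. Last, returning to the original coordinates, we extend the open arms horizontally to $x_1=\pm8n$ and the dual arms vertically to $x_2=\pm4n$. Then $\PP(E_z)\ge c\delta\pi(m,n)$.

On $E_z$ the event $G_n^+$ occurs. Every open left-right crossing of $B(4n)$ must pass between the two short dual crossings, so it contains a left-right crossing of $B(z,4m)$. Hence $G^-_{n,\ell}$ occurs too.

Let $Z=\sum_z\mathbf 1_{E_z}$ and $\mu=(n/m)^2\pi(m,n)$, so that $\mu\ge c$ and $\EE Z\ge c\delta\mu$. Since $E_z$ implies four arms around $z$, we have $\EE Z\le C\mu$. For $|z-z'|=t>0$,
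\[
\PP(E_z\cap E_{z'})\le\pi(16m,t/3)^2\pi(2t,n/2)\le C\pi(m,t)\pi(m,n).
\]
By \eqref{eq:QM}, the sum of $(t/m)^2\pi(m,t)$ over dyadic $t\in[m,n]$ is at most $C\mu$. Thus $\EE Z^2\le C\mu^2$, and $\PP(Z>0)\ge c\delta^2$.
\end{proof}

\subsection{Short crossings are unlikely}\label{sec:blocking}

\begin{prop}\label{prop:noshort}
For all $\delta,\epsilon>0$ there is a dyadic $K$ such that the following holds. If $m$ is large and $(\delta,\ell)$-slow, and $n=Km$, then
\[
\PP\big(\text{an open path with at most $\ell$ edges crosses }B(4n)\setminus B(n)\big)\le\epsilon.
\]
\end{prop}

The proof uses two lemmas. The first is the usual separation of interfaces (see \cite[Appendix A]{SS}), with an extra event carried along. Let $A^{\rm out}(r,R)$ be the event that $B(R)\setminus B(r)$ has four arms docked in $B(R)\setminus B(R/2)$.

\begin{lem}\label{lem:sep}
For $\epsilon>0$ there is $c_\epsilon>0$ such that for all large $s$, all $r\le s/2$, and every event $E$ determined by the edges of $B(s)$,
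\[
\PP\big(E\cap A^{\rm out}(r,8s)\big)\ge c_\epsilon\big(\PP(E\cap A(r,2s))-\epsilon\pi(r,s)\big).
\]
\end{lem}
\begin{proof}
Reveal the edges of $B(s)$. Reveal also each interface between open and dual clusters that starts on $\partial B(r)$, until it returns to $B(r)$ or reaches $\partial B(2s)$. Suppose that two interfaces end on $\partial B(2s)$ within $\eta s$ of each other. Then near some point of $\partial B(2s)$ there are three alternating half-plane arms, inside $B(2s)$, from distance $C\eta s$ to $s/2$. This has probability at most $C\eta^{-1}\eta^2$ and is independent of $A(r,s)$. Fix $\eta$ so that the bound is at most $\epsilon$. It now suffices to bound below the conditional probability of $A^{\rm out}(r,8s)$, given an exploration in which $A(r,2s)$ occurs and the endpoints are $\eta s$ apart.

The endpoints cut $\partial B(2s)$ into at least four arcs, and the revealed interfaces cut the annulus into regions. The region next to an arc is bordered only by open sides of interfaces, or only by dual sides, and the two types alternate. Each side is a path of its type leading to $B(r)$.

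Choose four consecutive arcs, and let $y_i$ be the first endpoint, clockwise, of the $i$-th. Take a corridor that enters $B(2s)$ through this arc and turns around $y_i$ in $B(y_i,\eta s/4)\setminus B(y_i,\eta s/8)$. It runs into the interface that ends at $y_i$. Extend the four corridors outside $B(2s)$, disjointly and with width $c\eta s$, through the docks of the matching types. In each corridor, ask for a path of the type of its arc, from the outer end up to its first contact with a revealed side. These four events depend on disjoint sets of unrevealed edges. By RSW, each has probability at least $c(\eta)$. Together they imply $A^{\rm out}(r,8s)$.
\end{proof}

Given $r$ and $\ell$, let $H(s)$ be the event that an open path with at most $\ell$ edges crosses $B(s)\setminus B(r)$. It is an increasing event, and it shrinks as $s$ grows.

\begin{lem}\label{lem:arms}
For all $\delta,\theta>0$ there is $J$ such that the following holds for large $r$ and $R=2^{8(J+2)}r$. If all dyadic scales in $[r,R]$ are $(\delta,\ell)$-slow, then
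\[
\PP\big(A(r,R)\cap H(R)\big)\le\theta\pi(r,R).
\]
\end{lem}
\begin{proof}
Suppose that the inequality fails. Put $s_j=2^{8j}r$, fix $1\le j\le J$, and write $s=s_j$ and $m=8s$. By independence and \eqref{eq:QM},
\[
\PP(H(s)\cap A(r,2s))\ge\theta\pi(r,R)/\pi(2s,R)\ge c\theta\pi(r,s).
\]
Lemma~\ref{lem:sep} then gives $\PP(H(s)\cap A^{\rm out}(r,m))\ge c(\theta)\pi(r,s)$. We intersect this event with three independent ones: the translates of $G^+_m\cap G^-_{m,\ell}$ by $(\pm16m,0)$, and the event that there are four docked arms from radius $64m$ to $R$.

Now glue. Along the first axis, join the inner open arms to the two translated crossings, and join these to the outer open arms. Along the second axis, join the inner dual arms to the outer ones. Add dual left-right crossings of $[-20m,20m]\times[3m,4m]$ and of its reflection in the first axis. The new open paths avoid the squares $B((\pm16m,0),4m)$, and the new dual paths avoid the rectangles of the two translates of $G^+_m$. So the gluing inequality applies.

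The resulting event implies $A(r,R)\cap H(s_j)$. On it, an open path from $B(r)$ to $\partial B(32m)$ stays between the two long dual crossings until it reaches $|x_1|=20m$. It therefore crosses one of the two squares from side to side, and has more than $\ell$ edges. As $32m=s_{j+1}$, we obtain
\[
\PP\big(A(r,R)\cap H(s_j)\setminus H(s_{j+1})\big)\ge c(\theta)\delta^2\pi(r,R),
\]
with $c(\theta)$ independent of $j$ and $J$. These $J$ events are disjoint subsets of $A(r,R)$. This is impossible if $J>1/(c(\theta)\delta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noshort}]
Let $L=n/\lambda$ and $p=1-p_L$. By \eqref{eq:circ} and self-duality, we can fix a dyadic $\lambda\ge2$ for which the following has probability at least $1-\epsilon/2$: some circuit of the dual lattice around $0$ in $B(3n)\setminus B(2n)$ crosses no $p$-open edge. Let $\theta>0$ and $r=2^{10}m$. Lemmas~\ref{lem:up} and~\ref{lem:arms} give $R$, with $R/r$ depending only on $\delta$ and $\theta$, such that $\PP(A(r,R)\cap H(R))\le\theta\pi(r,R)$. We will take $K$ so large that $L>4R$.

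Suppose that the circuit exists and that an open path $\gamma$ with at most $\ell$ edges crosses $B(4n)\setminus B(n)$. Start from the $p$-open edges, together with the edges of $\gamma$ that do not cross the circuit. Add the other edges of $\gamma$ one at a time. At some step, an edge $e\in\gamma$ first connects $B(n)$ to $\partial B(4n)$. Then $\omega_e\in(p,1/2]$ and $A^p(e,L)$ occurs. Since $e\in\gamma$, the translate of $H(R)$ to $e$ also occurs. By independence and \eqref{eq:mixed}, the probability of all this for a given $e$ is at most
\begin{equation}\label{eq:peredge}
C(1/2-p)\,\pi(r)\,\PP\big(A^p(r/2,2R)\cap H(R)\big)\,\pi(R,L).
\end{equation}

On $A^p(r/2,2R)$, take an intermediate configuration with two crossing clusters. Add to it, one at a time, the missing open edges of $B(R)\setminus B(r)$. If the two clusters never merge, then $A(r,R)$ occurs. If they merge when $f$ is added, then $\omega_f\in(p,1/2]$ and $A^p(f,r/4)$ occurs. Using \eqref{eq:QM}, \eqref{eq:window} and \eqref{eq:mixed},
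\begin{align*}
\PP\big(A^p(r/2,2R)\cap H(R)\big)&\le\theta\pi(r,R)+CR^2(1/2-p)\pi(r)\\
&\le\pi(r,R)\big[\theta+C(R/r)^4(r/L)^c\big].
\end{align*}
So \eqref{eq:peredge} is at most $CL^{-2}$ times the last bracket. Summing over $e$, the probability in the proposition is at most
\[
\epsilon/2+C\lambda^2\big[\theta+C(R/r)^4(r/L)^c\big].
\]
Choose $\theta$ small and then $K$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chem}}\label{sec:chemproof}

Extend $\bw$ to all $n\ge1$ by rounding down to a dyadic number. We first prove the theorem with $\bw$ in place of $\rho$. Part (b) and the upper bound in (a) are in Proposition~\ref{prop:mom}.

For (c), we may take $k$ dyadic and $n/k$ large. Choose a record $m\le k$ with $\bw(k)=(k/m)^{1/2}w(m)$. If $m$ is less than a fixed constant, then $\bw(k)\le Ck$, and the claim is trivial. Otherwise, apply Propositions~\ref{prop:slow} and~\ref{prop:noshort} with $\epsilon=\epsilon_0$. Call $z\in Km\ZZ^2$ bad if an open path with at most $\delta w(m)$ edges crosses $B(z,4Km)\setminus B(z,Km)$. By Lemma~\ref{lem:peierls}, outside an event of probability $Ce^{-cn/m}\le Ce^{-cn/k}$, each path in (c) has more than
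\[
c(n/m)w(m)\ge c(n/k)\bw(k)
\]
edges. This proves (c).

The box $B(n)$ has an open left-right crossing with probability at least $1/2$. For dyadic $n$, the endpoints of such a crossing are at chemical distance at most $W(n)$. So (c) gives $\bw(n)\ge c(n/k)\bw(k)$ when $n/k$ is large, and monotonicity covers the other values. This proves (a). In the same way, (c) with $n/k$ a large constant gives $\rho(n)\ge c\bw(n)$.

It remains to show that $\rho(n)\le C\bw(n)$. All but $Cn$ edges of $B(n)$ can be covered by boxes $B(z,s)$, with $s$ dyadic, such that $B(z,2s)\subset B(n)$ and there are at most $Cn/s$ boxes of each size $s$. We can arrange that each covered edge has an endpoint in the central half $B(z,s/2)$ of a box containing it. An open crossing of $B(n)$ is then covered by the $Cn$ edges and by large clusters of those boxes for which an open path joins $B(z,2s)$ to distance $n/2$ from $z$. This last event is independent of $W(z,s)$ and has probability at most $C(s/n)^c$. By (a),
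\[
\EE[S_n;S_n<\infty]\le Cn+C\sum_{s\le n}\frac ns\Big(\frac sn\Big)^c\bw(s)\le C\bw(n).
\]
Thus $\rho\asymp\bw$, and the theorem follows.\qed

\section{Block estimate}\label{sec:block}

We now return to FPP. The next theorem bounds the length of a geodesic inside one box, in terms of quantities that are local and do not involve $F$.

\begin{thm}\label{thm:block}
Let $k$ be dyadic. The following variable and event are determined by the $\omega_e$ in $B(8k)$, and the conclusions hold for every $F$ satisfying \eqref{eq:crit}.
\begin{enumerate}
\item[(a)] There is a variable $M(k)$, with $\|M(k)\|_q\le C_q\rho(k)$ for all $q$, such that every shortest geodesic with endpoints outside $B(8k)$ has at most $M(k)$ edges in $B(k)$.
\item[(b)] For each $\epsilon>0$ there is an event of probability at least $1-\epsilon$ on which every geodesic that meets $B(k/2)$ and has endpoints outside $B(8k)$ has at least $c_\epsilon\rho(k)$ edges in $B(k)$.
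\end{enumerate}
\end{thm}

In Sections~\ref{sec:piv} and~\ref{sec:pos} we fix a dyadic $L$ and put $p=p_L$. An edge is \emph{positive} if $\omega_e>1/2$, and \emph{heavy} if $\omega_e>p$.

\subsection{A bound for pivotal edges}\label{sec:piv}

For dyadic $s\le L$, let $V(z,s)$ count the edges $e$ of $B(z,2s)$ such that $\omega_e\in(1/2,p]$ and $A^p(e,s)$ occurs. Bounds like the following appear in \cite{DLW,DT} and go back to Kiss \cite{Kiss}. We include a short proof for this version.

\begin{lem}\label{lem:V}
For all $q\ge1$, we have $\|V(z,s)\|_q\le C_q$.
\end{lem}
\begin{proof}
Put $\mu(t)=(p-1/2)t^2\pi(t)$. By \eqref{eq:QM} and \eqref{eq:window}, the sum of $\mu(t)$ over dyadic $t\le4L$ is bounded. We prove $\EE V(z,s)^q\le C_q\mu(s)$ by induction on the integer $q$. The case $q=1$ is \eqref{eq:mixed}.

Expand $V^q$ as a sum over $q$-tuples of counted edges. Tuples of diameter at most $1000q$ contribute at most $C_q\EE V$. Any other tuple has diameter in $[t,2t)$ for some dyadic $t\le4s$. It splits into two nonempty groups at distance at least $t/(2q)$ from each other. Choose a dyadic $t'\in(t/(200q),t/(100q)]$, and assign the $i$-th edge to a nearest point $z_i\in t'\ZZ^2$. That edge is counted by $V(z_i,t')$.

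There are at most $C_q(s/t)^2$ choices of the $z_i$ and of the splitting. For each choice, the variables $V(z_i,t')$ of one group are independent of those of the other. All of them are independent of the event $A^p(4t,s/2)$ centered at $z_1$, which must also occur if $4t<s/2$. By H\"older's inequality and the induction hypothesis, the scale $t$ contributes at most
\[
C_q(s/t)^2\pi(t,s)\mu(t)^2\le C_q\mu(s)\mu(t).
\]
Sum over $t$.
\end{proof}

\subsection{Positive edges on geodesics}\label{sec:pos}

Suppose that $L\le k/16$. Let $O_L$ be the event that $B(5k)\setminus B(4k)$ contains a $p$-open circuit around $0$. Let $Y_L$ be the sum of $V(z,L)$ over $z\in L\ZZ^2\cap B(6k)$, so that $\|Y_L\|_q\le C_q(k/L)^2$.

\begin{lem}\label{lem:heavy}
On $O_L$, a geodesic with endpoints outside $B(8k)$ has at most $Y_L$ heavy edges in $B(2k)$.
\end{lem}
\begin{proof}
Consider sets $\mathcal S$ of positive $p$-open edges of $B(5k)\setminus B(4k)$ that, together with the open edges, contain a circuit around $0$ in $B(6k)\setminus B(3k)$. On $O_L$ such a set exists. Take a minimal one, and let $e\in\mathcal S$. In the configuration formed by $\mathcal S\setminus\{e\}$ and the open edges, the circuit connects both endpoints of $e$ to $\partial B(e,L)$. They are not connected to each other in $B(e,L)$, since otherwise $e$ could be dropped from $\mathcal S$. So $A^p(e,L)$ occurs, and $|\mathcal S|\le Y_L$.

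The circuit thus has passage time at most $Y_LF^{-1}(p)$. All edges of the geodesic in $B(2k)$ lie between its first and last visits to the circuit, so their total weight is at most $Y_LF^{-1}(p)$. Each heavy edge has weight at least $F^{-1}(p)$, and $F^{-1}(p)>0$.
\end{proof}

\begin{lem}\label{lem:light}
Let $s\le L$ be dyadic, and let $\Gamma$ be a geodesic with no endpoint and no heavy edge in $B(z,8s)$. Then $\Gamma$ has at most $V(z,s)$ positive edges in $B(z,2s)$. If $\Gamma$ is shortest, then the number of its edges in $B(z,s)$ is at most
\[
X(z,s):=(1+V(z,s))(1+D(z,2s)).
\]
\end{lem}
\begin{proof}
Let $e$ be a positive edge of $\Gamma$ in $B(z,2s)$. Inside $B(e,s)$, consider the configuration formed by the open edges and the edges of $\Gamma$ other than $e$. These edges are all $p$-open, and they connect both endpoints of $e$ to $\partial B(e,s)$. If they connected the endpoints to each other, some open path would join the part of $\Gamma$ before $e$ to the part after $e$. That path would bypass $e$ at no cost, which is impossible. So $e$ is counted by $V(z,s)$.

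Now let $\Gamma$ be shortest. If $u,v\in\Gamma$ are joined by an open path, then the part of $\Gamma$ between them has passage time zero, and so has exactly $d(u,v)$ edges. Hence $\Gamma$ has at most $W(z,2s)\le D(z,2s)$ edges in the large clusters of $B(z,2s)$. Any other open edge of $\Gamma$ in $B(z,s)$ lies in a maximal open segment of $\Gamma$ that does not reach $\partial B(z,2s)$. Each such segment is followed by a positive edge of $B(z,2s)$, and it has at most $D(z,2s)$ edges by \eqref{eq:D}. Adding these counts gives the bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:block}}

We use the following covering. Let $Z$ be a finite set of vertices and let $L\le k$ be dyadic. To an edge of $B(k)$ at distance $t\ge16$ from $Z$, assign the largest dyadic $s\le\min\{L,t/16\}$ and a box $B(z,s)$ containing the edge, with $z\in s\ZZ^2\cap B(k)$. Then
\begin{equation}\label{eq:cover}
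\begin{gathered}
B(z,8s)\cap Z=\emptyset\text{ for every box used; at most $C(k/L)^2$ boxes have $s=L$;}\\
\text{and for each $s<L$, at most $C|Z|$ boxes have size $s$.}
\end{gathered}
\end{equation}

(a) Let $L\le k/16$, and suppose that $O_L$ occurs. Let $Z$ be the set of endpoints of the heavy edges of the geodesic in $B(2k)$. By Lemmas~\ref{lem:heavy} and~\ref{lem:light} and \eqref{eq:cover}, the geodesic has at most
\[
M_L:=C\big((k/L)^2+Y_L\big)\sum_{s\le L}\ \max_{z\in s\ZZ^2\cap B(k)}X(z,s)
\]
edges in $B(k)$. Lemma~\ref{lem:V} and Theorem~\ref{thm:chem} give $\|X(z,s)\|_q\le C_q\rho(s)\le C_q(s/k)\rho(k)$. So for $q\ge4$,
\[
\|M_L\|_q\le C_q(k/L)^2\sum_{s\le L}(k/s)^{1/q}(s/k)\rho(k)\le C_q(k/L)^2\rho(k).
\]
Define $M(k)=M_L$ for the largest dyadic $L\le k/16$ such that $O_L$ occurs. If there is none, let $M(k)$ be the number of edges in $B(k)$. By \eqref{eq:circ}, a given $L$ is the largest with probability at most $Ce^{-ck/L}$, and there is none with probability at most $Ce^{-ck}$. The Cauchy--Schwarz inequality now gives $\|M(k)\|_q\le C_q\rho(k)$.

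(b) We may assume that $k$ is large in terms of $\epsilon$. We choose the following in order, so that $k/L$, $y$, $k/s$ and $y'$ depend only on $\epsilon$:
\begin{itemize}
\item a dyadic $L\le k/16$ with $\PP(O_L^c)\le\epsilon/4$;
\item $y$ with $\PP(Y_L>y)\le\epsilon/4$;
\item a dyadic $s\le\min\{L,k/(1000(y+1))\}$;
\item $y'$ such that, outside an event of probability $\epsilon/4$, $V(z,s)\le y'$ for all $z\in s\ZZ^2\cap B(k)$.
\end{itemize}
Outside these three exceptional events, the geodesic has at most $y$ heavy edges in $B(2k)$. As it crosses $B(3k/4)\setminus B(k/2)$, it has a vertex $v$ in this annulus at distance more than $16s$ from all of them. Let $z\in s\ZZ^2$ be nearest to $v$. By Lemma~\ref{lem:light}, the geodesic goes from $v$ to $\partial B(z,2s)$ through at most $y'$ positive edges. It therefore contains an open path in $B(k)$ of diameter at least $(s-y')/(y'+1)\ge\eta k$, where $\eta=\eta(\epsilon)>0$.

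Apply Theorem~\ref{thm:chem}(a) and (c) to the $C\eta^{-2}$ boxes of radius $\eta k$ that cover $B(k)$. With probability at least $1-\epsilon/4$, every open path in $B(k)$ of diameter at least $\eta k$ has at least $c_\epsilon\rho(k)$ edges. This completes the proof.\qed

\section{Block argument: proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:chem}(a), we may assume that $k$ is dyadic.

\emph{Proof of \eqref{eq:m1}.} Call $z\in k\ZZ^2$ good if the translate by $z$ of the event in Theorem~\ref{thm:block}(b) occurs, with $\epsilon=\epsilon_0$. By Lemma~\ref{lem:peierls}, outside an event of probability $Ce^{-cn/k}$, every geodesic from $0$ to $\partial B(n)$ or to $x$ meets $B(z,k/2)$ for $cn/k$ good sites with disjoint boxes $B(z,8k)$. At most two of these boxes contain an endpoint. Each of the others contributes at least $c\rho(k)$ edges. This proves \eqref{eq:m1}, and the same bound for $N(n)$. Taking $n/k$ to be a large constant gives the lower bound in \eqref{eq:m4}.

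\emph{Proof of \eqref{eq:m3} and \eqref{eq:m4}.} Let $M(z,s)$ be the translate of $M(s)$. For dyadic $R$, put
\[
M^*(R)=C+C\sum_{s\le R}\ \max_{z\in s\ZZ^2\cap B(R)}M(z,s).
\]
Apply \eqref{eq:cover} with $k=L=R$, taking for $Z$ the two endpoints of a geodesic. It shows that \emph{every} shortest geodesic has at most $M^*(R)$ edges in $B(R)$. The variable $M^*(R)$ is determined by the $\omega_e$ in $B(9R)$. For $q\ge4$,
\begin{equation}\label{eq:Mstar}
\|M^*(R)\|_q\le C_q\sum_{s\le R}(R/s)^{2/q}\rho(s)\le C_q\rho(R).
\end{equation}
A geodesic realizing $N(n)$ lies in $B(n)$ and is shortest between its endpoints. So \eqref{eq:Mstar} gives the upper bound in \eqref{eq:m4}.

Next, suppose that an open circuit in $B(R)$ surrounds $B(n)$. This fails with probability at most $C(n/R)^c$. A shortest geodesic between points of $B(n)$ has at most $D(R)$ edges between its first and last visits to the circuit. Its other edges lie in $B(R)$. Hence
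\begin{equation}\label{eq:ptp}
N_{0,y}\le M^*(R)+D(R)\quad\text{for all }y\in B(n).
\end{equation}
The right side has mean at most $C(R/n)^2\rho(n)$. Taking $R$ of order $\lambda^{1/3}n$ and using Markov's inequality proves \eqref{eq:m3}.

\emph{Proof of \eqref{eq:m2}.} If $n<100k$, the claim follows from \eqref{eq:m3}. Otherwise, choose lattice points $0=z_0,\dots,z_J=x$ evenly along the segment from $0$ to $x$, with $|z_{i+1}-z_i|\le k$ and $J\le Cn/k$. Let $G_i$ be the event that there exist
\begin{itemize}
\item an open circuit around $z_i$ in $B(z_i,4k)\setminus B(z_i,2k)$, and
\item an open path crossing $B(z_i,8k)\setminus B(z_i,k)$,
\end{itemize}
such that any two of their vertices are at $d_{B(z_i,40k)}$-distance at most $a\rho(k)$. This event is increasing. By RSW, \eqref{eq:D} and Theorem~\ref{thm:chem}(b), we have $\PP(G_i)\ge c$ for a large constant $a$. By FKG, $G=\bigcap_iG_i$ has probability at least $c^{J+1}$.

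On $G$, the $i$-th path meets the $i$-th and $(i+1)$-st circuits. Split a shortest geodesic from $0$ to $x$ at its first visit to circuit $0$ and its last visit to circuit $J$. This gives
\[
N_{0,x}\le M'+(J+1)a\rho(k),
\]
where $M'$ is the sum of $M^*(4k)$ and its translate by $x$.

Let $G'$ be the intersection of those $G_i$ for which $z_i$ is more than $80k$ from both $0$ and $x$. It is independent of $M'$. It omits boundedly many $G_i$, so $\PP(G)\ge c\PP(G')$ by FKG. For a large constant $b$, \eqref{eq:Mstar} therefore gives
\[
\PP(G,\ M'>b\rho(k))\le\PP(G')\PP(M'>b\rho(k))\le\PP(G)/2.
\]
So $N_{0,x}\le C(n/k)\rho(k)$ with probability at least $c^{J+1}/2$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:chem}(a), $(n/k)\rho(k)\ge c(k/n)\rho(n)$. Taking $k$ of order $\epsilon n$ in \eqref{eq:m1} gives
\[
\PP(N_{0,x}\le\epsilon\rho(n))\le Ce^{-c/\epsilon}.
\]
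(When $\epsilon n$ is small the event is empty, since $N_{0,x}\ge n$ and $\rho(n)\le Cn^2$.) With \eqref{eq:m3}, this proves item 1.

With $\epsilon=n^{-\eta}$, the same bound gives \eqref{eq:DT} for $\alpha<\beta_-$. By Borel--Cantelli, it also gives the lower bound in item 2. For the upper bound in item 2, use \eqref{eq:ptp} for dyadic $n$, with $R$ of order $n^{1+\eta}$. Outside an event of probability $Cn^{-c\eta}$, we get $N_{0,y}\le n^{3\eta}\rho(n)$ for all $y\in B(n)$. These probabilities are summable. Last, if $\alpha>\beta_-$, then \eqref{eq:m3} shows that $\PP(N_{0,x}\le|x|^\alpha)\to1$ along a sequence.
\end{proof}

\section{The exponent: proof of Theorem~\ref{thm:exp}}\label{sec:exp}

We will show that $\rho(Kn)/\rho(n)$ is determined, up to a factor $K^{o(1)}$, by the loops at scale $n$. Draw the loops as disjoint simple curves that avoid the open edges and the dual edges crossing non-open edges. Any curve that avoids the loops then stays within one lattice step of an open or dual path.

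Fix $K$ and put $\eta=1/100$. Consider two configurations, scaled by $1/n$ and $1/n'$. Call them \emph{matched} if the following holds. For each loop $\Lambda'$ of the second that meets $B(2K)$ and has diameter greater than $\eta$, the first has a loop $\Lambda$ such that, for suitable parametrizations, $|\Lambda(t)-\Lambda'(t)|\le\eta$ whenever $\Lambda'(t)\in B(2K)$. By (L), for all large $n$ and $n'$ there is a coupling in which the configurations are matched with probability at least $0.99$.

\begin{lem}\label{lem:transfer}
Suppose that the scaled configurations are matched and $n'$ is large. Let $\gamma\subset B(K)$ be an open path of the first, from $u$ to $v$. Then the second has an open or dual path within distance $2$ of $\gamma$, whose endpoints are within distance $1$ of $u$ and $v$.
\end{lem}
\begin{proof}
Let $U$ be the open $1$-neighborhood of $\gamma$, and let $\tilde U$ be its universal cover, a topological plane. Lift $\gamma$ to a path $\tilde\gamma$ from $\tilde u$ to $\tilde v$. Let $\Delta_u\ni\tilde u$ and $\Delta_v\ni\tilde v$ be lifts of $B(u,2\eta)$ and $B(v,2\eta)$. The loops of the second configuration lift to a locally finite family of disjoint closed curves and properly embedded lines. Each of these separates $\tilde U$.

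We claim that any such curve $\tilde\Lambda$ separating $\tilde u$ from $\tilde v$ meets $\Delta_u\cup\Delta_v$. Suppose not. Then $\tilde\Lambda$ has intersection number one, modulo two, with $\tilde\gamma$. It comes from a loop $\Lambda'$ of diameter greater than $\eta$, since a smaller loop meeting $\gamma$ lifts to a closed curve too small to enclose $\Delta_u$ or $\Delta_v$. Let $\Lambda$ be the matching loop, and consider the homotopy
\[
\Lambda'(t)+\tau\chi(t)\big(\Lambda(t)-\Lambda'(t)\big),\qquad0\le\tau\le1.
\]
Here $\chi$ is continuous with values in $[0,1]$. It equals $1$ where $\Lambda'(t)$ is within $1/4$ of $\gamma$, and $0$ where this distance exceeds $1/2$. The homotopy lifts to a homotopy of $\tilde\Lambda$ that moves points by at most $\eta$. It avoids $\tilde u$ and $\tilde v$, so it preserves the intersection number. But the final curve misses $\tilde\gamma$, because $\Lambda$ misses $\gamma$. This contradiction proves the claim.

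Moving $u$ and $v$ slightly if needed, assume that they lie on no loop of the second configuration. List the finitely many separating curves in order as $\tilde\Lambda_1,\dots,\tilde\Lambda_j$, and put $\tilde\Lambda_0=\{\tilde u\}$ and $\tilde\Lambda_{j+1}=\{\tilde v\}$. Consecutive terms lie in the closure of a common component of the complement of all the lifted curves. If $i\le j$ is the last index for which $\tilde\Lambda_i$ meets $\Delta_u$, then $\tilde\Lambda_{i+1}$ meets $\Delta_v$. The component between these two contains a curve from near $\Delta_u$ to near $\Delta_v$. Its projection lies in $U$ and avoids all loops, which gives the required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Fix $\epsilon>0$, and let $K$ be a large dyadic number. For all large dyadic $n$, the following hold together with probability at least $0.99$. By self-duality, so do their analogues for dual paths.
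\begin{enumerate}
\item Open paths in $B(3Kn)$ of diameter at least $n$ have at least $K^{-\epsilon}\rho(n)$ edges.
\item Open paths starting in $B(3Kn)$ of diameter at least $Kn$ have at least $K^{-\epsilon}\rho(Kn)$ edges.
\item $W(z,n)\le K^\epsilon\rho(n)$ for all $z\in n\ZZ^2\cap B(3Kn)$.
\item Either $S_{Kn}\le K^\epsilon\rho(Kn)$ or $S_{Kn}=\infty$.
\end{enumerate}
Indeed, by Theorem~\ref{thm:chem}, items 1 and 2 fail with probability at most $CK^2e^{-cK^\epsilon}$, and item 3 fails with probability at most $C_qK^{2-\epsilon q}$. Item 4 follows from Markov's inequality.

Let $n$ and $n'$ be large and dyadic. With positive probability, the two configurations are matched, the items and their dual analogues hold for each at its own scale, and $S_{Kn}<\infty$ in the first. Let $\gamma$ be a shortest crossing of $B(Kn)$ in the first configuration. By items 1 and 4, it splits into at most
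\[
I:=CK^{2\epsilon}\rho(Kn)/\rho(n)
\]
pieces of diameter at most $n$. Lemma~\ref{lem:transfer} gives an open or dual path in the second configuration. Its endpoints are at least $Kn'$ apart, and it meets at most $CI$ of the boxes $B(z,n')$, $z\in n'\ZZ^2$. It is covered by large clusters of these boxes. By item 3, its endpoints are at chemical distance at most $CIK^\epsilon\rho(n')$. Item 2 then yields
\[
\frac{\rho(Kn')}{\rho(n')}\le CK^{4\epsilon}\,\frac{\rho(Kn)}{\rho(n)}\quad\text{for all large dyadic }n,n'.
\]
Multiply these ratios along powers of $K$, and use Theorem~\ref{thm:chem}(a) for the intermediate values. We find that the upper and lower limits of $\log\rho(n)/\log n$ differ by at most $4\epsilon+\log C/\log K$. Letting $K\to\infty$ and then $\epsilon\to0$ shows that $\beta$ exists. By \eqref{eq:rhoknown}, $\beta>1$.

The almost sure statement now follows from Corollary~\ref{cor:main}. For the tail, take $n=|x|$ and $k=\lfloor n^\kappa\rfloor$, so that $(n/k)\rho(k)=n^{1+\kappa(\beta-1)+o(1)}$. Apply \eqref{eq:m1} with $\kappa$ slightly larger than $(\alpha-1)/(\beta-1)$, and \eqref{eq:m2} with $\kappa$ slightly smaller.
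\end{proof}

\end{document}
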